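\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{main}{Main Theorem}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\gL}{\mathfrak{L}}
\newcommand{\gG}{\mathfrak{G}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Lxi}{\widehat{\Lambda}_\xi}
\newcommand{\Wh}{\widehat{\mathrm{Wh}}(G,\xi)}
\newcommand{\cmxi}{\widehat{C}^{\Delta}_*(M,\xi)}
\newcommand{\wi}{\widetilde}
\newcommand{\pr}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\depth}{depth}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Closed orbits and small contractions]
{Closed orbits of gradient flows\\ and small chain contractions}
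\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $v$ be a Kupka--Smale gradient of a Morse map $f:M\to S^1$.
A theorem of A.~Pajitnov identifies the non-abelian eta function, which
counts the closed orbits of the flow, with the logarithm of the torsion of
a chain equivalence between the Novikov complex and the completed
simplicial complex. We give a short direct proof, valid for every such $v$.
The logarithmic derivative of the torsion is a trace, which can be computed
from a contraction of the mapping cone. On a fine triangulation there is a
contraction which follows the flow. Its trace is concentrated near the
closed orbits, where it is given by Hopf's formula.
\end{abstract}

\maketitle

\section*{Introduction}

For many flows without zeros the closed orbits are counted by a torsion
invariant of the manifold; see D.~Fried \cite{Fr} and, for a non-abelian
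version, R.~Geoghegan and A.~Nicas \cite{GN}. The gradient flow of a Morse
map $f:M\to S^1$ usually has zeros, and they enter the count through the
Novikov complex. In the abelian setting this was found by M.~Hutchings and
Y.-J.~Lee \cite{HL1,HL2} and by A.~Pajitnov \cite{P1}. The non-abelian
formula is the main theorem of Pajitnov's paper \cite{P2}, where it is
proved for a $C^0$-open and dense set of Kupka--Smale gradients.
D.~Sch\"utz extended it to closed $1$-forms \cite{S1} and then to all
transverse gradients \cite{S2}. See also \cite{P3} for the latter step in
the abelian case.

The difficulty is that the return map of the flow on a level surface is
only partially defined. The proofs in \cite{P2,S1,S2} meet it with a
cellularity condition: the level surface should have a handle decomposition
which the flow respects. One has to show that this condition is
$C^0$-generic and to compute the Novikov complex and the torsion under it.
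To reach an arbitrary gradient one must also show that both sides of the
formula are continuous in the vector field. The abelian arguments of
\cite{HL1,HL2} rely instead on compactified spaces of trajectories, and
that of \cite{H} on an analysis of bifurcations.

The proof given here needs none of these. The vector field is never
changed; only the triangulation is refined. We use no result of the papers
just cited. The tools are general position, the Hopf--Rinow theorem, the
Thom isomorphism, cellular homology, the basic properties of torsion, and
the Lefschetz--Hopf theorem.

\smallskip
{\it Conventions.} Modules are right modules. A {\it based complex} is a
finite complex of finitely generated free modules with chosen bases. If a
based complex $Z$ has a contraction $h$ with $h^2=0$, its torsion $\tau(Z)$
is the class of the matrix of $\pr+h:Z_{\rm odd}\to Z_{\rm even}$ in $K_1$
modulo $[-1]$. The torsion of a chain equivalence is that of its mapping
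cone; it is homotopy invariant and additive under composition
\cite{Co,Mi2}. We write $[c:e]$ for the coefficient of a cell $e$ in a
chain $c$.

\subsection{Statement of the theorem}

Let $M$ be a closed connected $n$-manifold, $G=\pi_1(M)$, and
$f:M\to S^1=\RR/\ZZ$ a Morse map such that $\xi=f_*:G\to\ZZ$ is onto.
Lift $f$ to $F:\wi M\to\RR$ on the universal cover, so that
$F(xg)=F(x)+\xi(g)$. Call $|g|=-\xi(g)$ the {\it degree} of $g$, and fix
$t\in G$ of degree $1$.

\subsubsection{The Novikov ring and the logarithm}

The Novikov ring $\Lxi$ consists of the integral series $\sum n_gg$ having
finitely many terms of degree $\leq k$ for each $k$. Let $P$ be the subring
of series with no terms of negative degree, and let
$\Wh=K_1(\Lxi)/\pm G$. Let $\gG$ be the product, over $k\geq0$, of the
$\QQ$-vector spaces spanned by the conjugacy classes $\{g\}$ of degree $k$.
For a square matrix $X$ over $P$ (or over its rational version), $\tr X$
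denotes the image in $\gG$ of the sum of the diagonal entries. Thus
$\tr XX'=\tr X'X$.

An invertible matrix over $P$ is uniquely of the form $(1+X)U_0$, where the
entries of $U_0$ have degree $0$ and those of $X$ lie in $tP$. The
logarithm of \cite{P2} is a homomorphism $\gL:\Wh\to\gG$ which on such
matrices is defined by
\begin{equation}\label{f:log}
\gL\big((1+X)U_0\big)=\tr\log(1+X).
\end{equation}
Nothing else about $\gL$ will be needed.

\subsubsection{The Novikov complex}

Let $\GG(f)$ be the set of Kupka--Smale gradients of $f$. These are the
gradient-like vector fields $v$, in the sense of \cite[\S3]{Mi1}, whose
closed orbits are hyperbolic and for which the stable and unstable
manifolds of the zeros are transverse. Fix $v\in\GG(f)$ and lift it to
$\wi M$. A {\it trajectory} will always be a trajectory of $-v$.

For a critical point $p$ of $F$ let $A(p)$ be the set of points whose
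trajectories converge to $p$. This is a submanifold of codimension
$\ind p$. Orient the descending discs $G$-invariantly; this coorients the
$A(p)$. The Novikov complex $C_*(v)$ is the based $\Lxi$-complex generated
by the critical points, in which $[\pr p:q]$ is the intersection number of
a small descending sphere of $p$ with $A(q)$. In other words, it is the
signed number of trajectories from $p$ to $q$.

Set $\cmxi=C^\Delta_*(\wi M)\otimes_{\ZZ G}\Lxi$, where $C_*^\Delta$ is the
simplicial complex of a smooth triangulation of $M$. Subdivision, and hence
any change of smooth triangulation, is a simple equivalence
\cite[\S\S7, 9]{Mi2}, so we are free to choose the triangulation.

\subsubsection{The eta function}

A closed orbit $\gamma$ of $-v$, possibly multiply covered, has a
multiplicity $m(\gamma)$ and a conjugacy class $\{\gamma\}$; the latter is
$\{g\}$ if a lift of $\gamma$ runs from $x$ to $xg$. Let
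$\varepsilon(\gamma)=\pm1$ be the fixed point index of its Poincar\'e map.
The eta function is
\[
\eta_L(-v)=\sum_\gamma\frac{\varepsilon(\gamma)}{m(\gamma)}\{\gamma\}\in\gG .
\]
(We shall see that the sum is finite in each degree.)

\begin{main}
For every $v\in\GG(f)$ there is a chain homotopy equivalence
$\phi:C_*(v)\to\cmxi$ such that
\[
\gL(\tau(\phi))=-\eta_L(-v).
\]
\end{main}

This is the main theorem of \cite{P2}, with the $C^0$-open and dense subset
$\GG_0(f)$ of that paper taken to be the whole of $\GG(f)$. In this
generality the statement is due to Sch\"utz \cite{S2}.

\subsection{Outline of the proof and its sources}

The equivalence $\phi$ is inverse to the map $\alpha$ which intersects
simplices with the manifolds $A(p)$. The torsion of $\alpha$ is unchanged
by subdivision. Its logarithmic derivative is the alternating trace of
$(D\pr)h$, where $h$ is a contraction of the cone of $\alpha$ and $D=t\,d/dt$
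(Section~\ref{s:alg}).

We use a non-symmetric distance $d(x,y)$ on $\wi M$ which vanishes exactly
when a broken trajectory leads from $x$ to $y$. Its open balls are
invariant under the flow, so Morse theory computes their homology
(Section~\ref{s:prel}). It follows that $h$ can be chosen to move cells by
a $d$-distance comparable to the mesh (Section~\ref{s:small}). A cell can
then contribute to the trace only if it nearly lies on a closed broken
trajectory. Such a trajectory contains no critical point, so it is a closed
orbit. Near it $h$ provides a chain approximation of the Poincar\'e map,
and the trace is the fixed point index (Section~\ref{s:proof}).

Several ingredients are borrowed. The map $\alpha$ and its compatibility
with subdivision are in \cite{HL1,S1}. Logarithmic derivatives are used in
\cite{HL1}, and Sch\"utz \cite{S1} defines $\gL$ by the Dennis trace.
Formula \eqref{f:trace} below is a relative of the one-parameter trace
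used in \cite{GN,S2}. The function $d$ comes from the Agmon distance, whose
relation to broken trajectories is due to B.~Helffer and J.~Sj\"ostrand
\cite{HS}. Building a contraction from small fillings is a standard device
of controlled topology, and control along flow lines goes back to
F.~T.~Farrell and L.~E.~Jones \cite{FJ}. The local form of Hopf's formula
is classical \cite{ON,SS}. What appears to be new is
Proposition~\ref{p:small} and its use to localize the torsion.

\section{The logarithmic derivative of torsion}\label{s:alg}

The formula $Dg=|g|\,g$ defines a derivation of $\Lxi$, of $P$, and of the
rings $P_k=P/t^{k+1}P$. We apply it to matrices entry by entry, and hence
to homomorphisms of based modules. A subscript $k$ on $\tr$ or $\gL$
denotes the component of degree $k$. Note that $\tr_k$ makes sense over
$P_k$.

\begin{lemm}\label{l:trace}
Let $Z$ be a contractible based $P$-complex, and let $h$ be a contraction
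of $\bar Z=Z\otimes_PP_k$ with $h^2=0$. Then
\begin{equation}\label{f:trace}
k\,\gL_k(\tau(Z))=\sum_s(-1)^s\,\tr_k\big((D\pr)h:\bar Z_s\to\bar Z_s\big).
\end{equation}
\end{lemm}

\begin{proof}
For an invertible matrix $U$ over $P_k$ set
$\lambda(U)=\tr_k(DU\cdot U^{-1})$. By the Leibniz rule $\lambda$ is a
homomorphism on $K_1(P_k)$, and it kills $[-1]$. If $U=(1+X)U_0$ as in
\eqref{f:log}, then
\[
\lambda(U)=\tr_k\big(DX\,(1+X)^{-1}\big)=\tr_k D\log(1+X)
=k\tr_k\log(1+X).
\]
Hence the left side of \eqref{f:trace} is $\lambda(\tau(\bar Z))$. The
inverse of $\pr+h:\bar Z_{\rm odd}\to\bar Z_{\rm even}$ is again $\pr+h$,
and maps which shift the grading have no trace. Therefore
\[
\lambda(\tau(\bar Z))=\tr_k\big((D\pr)h\,|\,\bar Z_{\rm even}\big)
+\tr_k\big(\pr\,(Dh)\,|\,\bar Z_{\rm odd}\big).
\]
Now $\pr\,(Dh)=DE-(D\pr)h$, where $E=\pr h$ is an idempotent of
$\bar Z_{\rm odd}$. The identity $DE=(DE)E+E(DE)$ gives first $E(DE)E=0$
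and then $\tr_kDE=2\tr_k(E(DE)E)=0$. This proves \eqref{f:trace}.
\end{proof}

Over $\Lxi$ the same computation shows that
$U\mapsto\sum_{k\geq1}\frac1k\tr_k(DU\cdot U^{-1})$ is a homomorphism on
$\Wh$ satisfying \eqref{f:log}. So the construction of $\gL$ in \cite{P2}
is not needed either.

\section{Geometric preliminaries}\label{s:prel}

\subsection{A distance which vanishes along the flow}

Choose a Riemannian metric on $M$ for which $v$ is the gradient of $f$.
(In a Morse chart take a multiple of the Euclidean metric. Away from the
zeros take $\ker df\perp v$ and $|v|^2=df(v)$. Then use a partition of
unity.) For $x,y\in\wi M$ set
\[
\delta(x,y)=\inf_c\int|v(c)|\,|\dot c|,\qquad
d(x,y)=\delta(x,y)+F(y)-F(x),
\]
where $c$ runs over the piecewise smooth paths from $x$ to $y$. Since the
zeros of $v$ are isolated, the Agmon distance $\delta$ is a length metric
defining the usual topology. It is complete, because $G$ acts on it
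cocompactly by isometries. By the Hopf--Rinow theorem \cite[I.3.7]{BH},
closed bounded sets are compact and any two points are joined by a shortest
path.

A {\it broken trajectory} is a finite concatenation of arcs of
trajectories, joined at critical points. Constant paths are allowed.

\begin{lemm}\label{l:d}
\begin{enumerate}
\item The function $d$ is continuous, non-negative and $G$-invariant, and
$d(x,z)\leq d(x,y)+d(y,z)$. If $x$ stays in a compact set while $d(x,y)$
and $F(x)-F(y)$ are bounded above, then $y$ stays in a compact set.
\item $d(x,y)=0$ if and only if a broken trajectory leads from $x$ to $y$.
\item If $p\neq q$ are critical and $d(p,q)=0$, then $\ind q<\ind p$.
For fixed $k\geq1$ the numbers $d(p,pg)$, with $p$ critical and $|g|=k$,
have a positive lower bound.
\end{enumerate}
\end{lemm}

\begin{proof}
We have $|dF(\dot c)|\leq|v|\,|\dot c|$, so $F$ is $1$-Lipschitz for
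$\delta$, and (1) follows.

Along a broken trajectory the $\delta$-length equals the drop of $F$.
Conversely, let $d(x,y)=0$ and let $c$ be a shortest path from $x$ to $y$,
parametrized by $\delta$-length. Then $F(c(s))=F(x)-s$, and $c$ meets
finitely many critical points. Between them it is a geodesic of a
Riemannian metric, hence smooth, and the equality
$-dF(\dot c)=|v|\,|\dot c|$ makes $\dot c$ a positive multiple of $-v$.
This proves (2).

By transversality the index drops along each trajectory joining two
critical points. In particular $d(p,pg)>0$ if $g\neq1$. For the lower bound
we may take $p$ in a finite set, and then by (1) only finitely many $g$ of
degree $k$ have $d(p,pg)\leq1$.
\end{proof}

\subsection{Cells and the map $\alpha$}

We may assume that $0$ is a regular value of $f$. Set $V=f^{-1}(0)$ and
$V_i=F^{-1}(i)$. Take a smooth triangulation $K_0$ of $M$ with $V$ as a
subcomplex, and let $K_j$ be its $j$-th barycentric subdivision. After
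moving $K_0$ by a generic diffeomorphism of the pair $(M,V)$ close to the
identity, every lifted open simplex of every $K_j$ is transverse to every
$A(p)$. Indeed, there are only countably many conditions. Since $V$ is
transverse to the flow, the transversality theorem applies inside $V$ to
the simplices lying in $V$, and in $M\setminus V$ to the others.

A {\it cell} is a critical point of $F$ or a lifted oriented open simplex
of $K_j$. It has {\it depth} $a$ if it lies in $F^{-1}(]-a-1,-a])$. Thus
$\depth(eg)=\depth(e)+|g|$. A face of a simplex of depth $a$ either has
depth $a$ or lies in $V_{-a-1}$. Choose one cell of depth $0$ in each
$G$-orbit. These {\it basis cells} generate based $P$-complexes $C^j$ (the
simplices) and $N$ (the critical points), which become $\cmxi$ and $C_*(v)$
after tensoring with $\Lxi$. For an $s$-simplex $\sigma$ set
\[
\alpha(\sigma)=\sum_{\ind p=s}\big(\sigma\cdot A(p)\big)\,p ,
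\]
where the dot denotes the intersection number. We check next that this
defines a chain map $\alpha=\alpha_j:C^j\to N$.

\subsection{Morse homology of saturated sets}\label{su:sat}

Fix $k\geq0$ and let $Y=F^{-1}([-k-1,0])$. The homology and the chains of a
subset of $Y$ will be taken {\it relative to its intersection with the
bottom} $V_{-k-1}$. Thus $C^j\otimes_PP_k=C_*(Y)$, and $N\otimes_PP_k$ is
the free abelian group on the critical points in $Y$.

Call a relatively open set $O\subset Y$ {\it saturated} if $x\in O$,
$y\in Y$ and $d(x,y)=0$ imply $y\in O$. The critical points in $O$ then
span a subcomplex $N(O)$ of $N\otimes_PP_k$.

\begin{lemm}\label{l:morse}
For saturated $O$ there is an isomorphism $H_*(N(O))\cong H_*(O)$, natural
with respect to inclusions. If $L\subset O$ is a simplicial subcomplex,
then $\alpha:C_*(L)\to N(O)$ is a well-defined chain map, and under this
isomorphism it induces the same map as the inclusion $L\subset O$.
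\end{lemm}

\begin{proof}
Suppose $x_i\to x$ in $Y$ and $x_i\in A(p_i)$ with $p_i\in Y$. By
Lemma~\ref{l:d}, a subsequence of the $p_i$ is constant, say equal to $p$,
and $x$ lies in $A(p)$ or in some $A(q)$ with $q\in Y$ and $\ind q>\ind p$.
Hence the sets
\[
O_s=O\setminus\bigcup\{A(p): p\in Y,\ \ind p>s\},\qquad s\geq-1,
\]
are open, and $O_s\setminus O_{s-1}$ is a closed submanifold of $O_s$ of
codimension $s$, transverse to the boundary. Its components are the sets
$A(p)\cap O$ with $p\in O$ of index $s$, and the flow contracts each of
them to a point. The flow also deforms $O_{-1}$ onto $O\cap V_{-k-1}$.

By the Thom isomorphism, $H_*(O_s,O_{s-1})$ is concentrated in degree $s$,
where intersection with the $A(p)$ identifies it with $N_s(O)$. The
generator $p$ is represented by a small descending disc, so the boundary
map of the triple $(O_s,O_{s-1},O_{s-2})$ is the Novikov differential. Thus
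$(O_s)$ is a cellular filtration with chain complex $N(O)$. The homology of
this complex is naturally isomorphic to $H_*(O,O_{-1})$ \cite[V.1]{Do},
which is $H_*(O)$ in our notation.

By transversality the $s$-skeleton of $L$ lies in $O_s$. So a closed
$s$-simplex of $L$ meets the closed submanifold $O_s\setminus O_{s-1}$ in
finitely many points, all interior. The inclusion $L\subset O$ is a
filtered map, and the map it induces on cellular chains is $\alpha$.
Naturality gives the last assertion.
\end{proof}

Let $Z^j$ be the cone of $\alpha_j$. It is generated by the critical points
and the simplices, a simplex $\sigma$ having degree $\dim\sigma+1$ and
boundary
\[
\pr_Z\sigma=-\pr\sigma+\alpha\sigma .
\]

\begin{coro}\label{c:equiv}
The map $\alpha_j:C^j\to N$ is a chain homotopy equivalence over $P$, and
its torsion in $\Wh$ does not depend on $j$.
\end{coro}

\begin{proof}
Take $L=O=Y$ in Lemma~\ref{l:morse}. Since $k$ is arbitrary, $\alpha_j$ is
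a chain map. The case $k=0$ shows that $Z^j\otimes_PP_0$ is acyclic, hence
contractible. If $h$ lifts a contraction of it to $Z^j$, then
$\pr_Zh+h\pr_Z$ is congruent to $1$ modulo $t$. It is therefore a
null-homotopic automorphism, and $Z^j$ is contractible. Finally, $\alpha_0$
is the composition of $\alpha_j$ with subdivision, which is simple.
\end{proof}

\subsection{The local Hopf formula}

Let $B\subset V$ be a subcomplex of some $K_{j_0}$ and $\Theta:B\to V$ a
continuous map. Suppose that for $j\geq j_0$ we have chain maps
$\psi_j:C_*(B)\to C_*(V)$ of the simplicial chains of $K_j$. We say that
they {\it approximate} $\Theta$ if they preserve the augmentation and the
diameter of $\Theta(\sigma)\cup\supp\psi_j\sigma$ tends to $0$ as
$j\to\infty$, uniformly in $\sigma$. For completeness we deduce the
following classical fact from the global formula.

\begin{lemm}\label{l:hopf}
Suppose $\Theta$ has a single fixed point $x$, lying in the interior of
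$B$, and the $\psi_j$ approximate $\Theta$. Then for large $j$
\[
\sum_{\sigma\subset B}(-1)^{\dim\sigma}[\psi_j\sigma:\sigma]=\ind(\Theta,x).
\]
\end{lemm}

\begin{proof}
The closed star of $x$ in $V$ is a ball. Attach a cone with vertex $\infty$
to its boundary, and identify the resulting triangulated sphere $S$ with
$\RR^{n-1}\cup\{\infty\}$. Choose a continuous $\chi:S\to[0,1]$, equal to
$1$ near $x$, whose support is so small that it lies in $B$ and that both
it and its image under $\Theta$ lie in the interior of the ball. Set
\[
\Theta'(y)=y+\frac{\Theta(y)-y}{\chi(y)}\quad\text{if }\chi(y)\neq0,
\qquad\Theta'(y)=\infty\quad\text{otherwise}.
\]
This is a continuous self-map of $S$ with fixed points $x$ and $\infty$,
and it is constant on the cone. By the Lefschetz--Hopf theorem
\cite[VII.6]{Do} its Lefschetz number is $\ind(\Theta,x)+1$.

Only simplices close to $x$ contribute to our sum when $j$ is large, so we
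may shrink $B$ until $\chi=1$ on it. Extend $\psi_j$ to the cone by sending
the vertices to $\infty$ and the other simplices to $0$. In a fine
subdivision of $S$, a reduced cycle of small diameter bounds a chain of
small diameter. Hence, by induction on skeleta, the $\psi_j$ extend to
chain maps on $S$ approximating $\Theta'$. For the same reason these induce
$\Theta'_*$ in homology when $j$ is large. By Hopf's trace formula their
alternating trace is $\ind(\Theta,x)+1$. The cone contributes $1$ to this
trace, and the other simplices outside $B$ contribute nothing.
\end{proof}

\section{A small contraction of the cone}\label{s:small}

Fix $k$, and keep the notation of \ref{su:sat}. The complex
$\bar Z=Z^j\otimes_PP_k$ is the free abelian group on the cells of depth
$0,\dots,k$. Choose numbers $\mu=\mu_j\to0$ such that $d(x,y)<\mu$ whenever
$x$ and $y$ lie in one closed simplex of the lift of $K_j$. The distance
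$d(e,e')$ between two cells is measured between their barycentres. A
homomorphism has {\it size} $\leq r$ if $d(e,e')\leq r$ whenever $e'$
occurs in the image of $e$. Sizes add under composition. The differential
$\pr_Z$ has size $\leq\mu$, since it passes from a cell to its faces or
along trajectories issuing from the cell.

\begin{prop}\label{p:small}
The complex $\bar Z$ has a $P_k$-linear contraction $h$ with $h^2=0$ and of
size $\leq c\mu$, where $c=8n+17$.
\end{prop}

\begin{proof}
Fix $x\in Y$. By the triangle inequality the open ball
\[
O(r)=\{y\in Y: d(x,y)<r\}
\]
is saturated. Let $L(r)$ be the union of the closed simplices contained in
it. Then
\[
L(r)\subset O(r)\subset L(r+\mu).
\]
Let $Z(r)\subset\bar Z$ be the cone of $\alpha:C_*(L(r))\to N(O(r))$. We
claim that {\it every cycle of $Z(r)$ bounds in $Z(r+2\mu)$}.

By Lemma~\ref{l:morse} there is an exact sequence, natural in $r$,
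\[
H_s(L(r))\to H_s(O(r))\to H_s(Z(r))\to H_{s-1}(L(r))\to H_{s-1}(O(r)),
\]
whose outer maps are induced by inclusion. Let $z\in H_s(Z(r))$. Its image
in $H_{s-1}(L(r))$ dies in $O(r)$, and so in $L(r+\mu)$. Hence in
$Z(r+\mu)$ the class $z$ comes from $H_s(O(r+\mu))$. The map from this
group to $H_s(O(r+2\mu))$ factors through $H_s(L(r+2\mu))$, so $z$ dies in
$Z(r+2\mu)$. This proves the claim.

Now suppose that $h$ is defined in degrees $<s$, has size $\leq r$, and
satisfies $\pr_Zh+h\pr_Z=1$ there. Let $e$ be a basis cell of degree $s$
and $x$ its barycentre. The cycle $e-h\pr_Ze$ lies in $Z(r+2\mu)$. Let $he$
be a chain in $Z(r+4\mu)$ which it bounds, and extend $P_k$-linearly. As
$d$ is $G$-invariant, $h$ now has size $\leq r+4\mu$. After $n+2$ steps we
have a contraction of size $\leq4(n+2)\mu$. Replacing it by $h\pr_Zh$ makes
its square zero.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

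Let $\phi$ be a homotopy inverse of $\alpha_0$, tensored with $\Lxi$. By
Corollary~\ref{c:equiv}, $\tau(\phi)=-\tau(Z^j)$ for every $j$. Both
$\gL(\tau(Z^j))$ and $\eta_L(-v)$ vanish in degree $0$. So we fix $k\geq1$,
and must show that for some $j$
\begin{equation}\label{f:goal}
k\,\gL_k(\tau(Z^j))=
\sum_{|\gamma|=k}\frac{k}{m(\gamma)}\,\varepsilon(\gamma)\{\gamma\},
\end{equation}
where $|\gamma|$ is the degree of $\{\gamma\}$.

\subsection*{The closed orbits}
Let $\Phi$ be the partially defined map $V_0\to V_{-k}$ given by the flow.
It covers the $k$-th return map $\Theta$ of $V$. Suppose that $y\in V_0$,
$|g|=k$ and $d(y,yg)=0$. A critical point $p$ on a broken trajectory from
$y$ to $yg$ would satisfy
\[
d(p,pg)\leq d(p,yg)+d(yg,pg)=0,
\]
contrary to Lemma~\ref{l:d}(3). Thus
\begin{equation}\label{f:fix}
d(y,yg)=0\iff\Phi(y)=yg .
\end{equation}
By Lemma~\ref{l:d}(1), the fixed point set of $\Theta$ is therefore
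compact. It is discrete by hyperbolicity, and hence finite. For each fixed
point $x$ choose a lift $\wi x\in V_0$, and define $g_x$ by
$\Phi(\wi x)=\wi xg_x$. A closed orbit $\gamma$ of degree $k$ meets $V$ in
$k/m(\gamma)$ points, so the right side of \eqref{f:goal} equals
\begin{equation}\label{f:rhs}
\sum_x\ind(\Theta,x)\,\{g_x\}.
\end{equation}

Choose small disjoint neighbourhoods $B_x\subset V$ of the fixed points,
which are subcomplexes of some $K_{j_0}$ and lie in the domain of $\Theta$.
Lift them to neighbourhoods $\wi B_x$ of the points $\wi x$. For
$j\geq j_0$ choose the basis cells in a compact set independent of $j$, and
those over $B_x$ in $\wi B_x$.

\subsection*{Localization of the trace}
Let $h$ be given by Proposition~\ref{p:small}. By Lemma~\ref{l:trace}, the
left side of \eqref{f:goal} is
\begin{equation}\label{f:lhs}
\sum_e\sum_{|g|=k}(-1)^{\deg e}\,[(D\pr_Z)he:eg]\,\{g\},
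\end{equation}
where $e$ runs over the basis cells. The definition of $D$ gives
\begin{equation}\label{f:Dd}
[(D\pr_Z)e':e'']=(\depth e''-\depth e')\,[\pr_Ze':e'']
\end{equation}
for any two cells. In particular $D\pr_Z$ has size $\leq\mu$, and a
non-zero term of \eqref{f:lhs} has
\begin{equation}\label{f:near}
d(e,eg)\leq(c+1)\mu .
\end{equation}

For large $j$, Lemma~\ref{l:d}(3) shows that $e$ is not a critical point.
So $e$ is a simplex $\sigma$. By \eqref{f:Dd}, $\sigma g$ is a face of a
simplex of smaller depth, which forces $\sigma\subset V_0$. As
$j\to\infty$, any sequence of such pairs $(\sigma,g)$ has a subsequence
along which $\sigma$ tends to a point $y$ and, by \eqref{f:near} and
Lemma~\ref{l:d}(1), $g$ is constant. Then $d(y,yg)=0$. In view of
\eqref{f:fix}, we conclude that {\it for large $j$ every non-zero term of
\eqref{f:lhs} has $e=\sigma\subset\wi B_x$ and $g=g_x$ for some fixed point
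$x$}.

\subsection*{The contribution of a fixed point}
For a simplex $\sigma\subset\wi B_x$, let $\kappa\sigma$ be the part of
$-h\sigma$ consisting of simplices of depth $<k$, and set
\[
\psi\sigma=\sigma-\pr\kappa\sigma-\kappa\pr\sigma .
\]
Then $\psi$ is an augmentation-preserving chain map of size
$\leq(c+1)\mu$, with values in the simplicial chains of $F^{-1}([-k,0])$.

All trajectories from $\wi B_x$ reach $V_{-k}$. Hence $\alpha\sigma$, and
with it $h\alpha\sigma$, involves only cells of depth $k$. If we discard
the critical points and the cells of depth $k$ from the identity
$\sigma=\pr_Zh\sigma+h\pr_Z\sigma$, we therefore get
$\sigma=\pr\kappa\sigma+\kappa\pr\sigma$. This means that $\psi\sigma$ lies
in $V_{-k}$.

For $y\in\wi B_x$, the only point $z\in V_{-k}$ with $d(y,z)=0$ is
$\Phi(y)$. Since the size of $\psi$ tends to $0$, Lemma~\ref{l:d}(1) shows
that the projections $\psi_j:C_*(B_x)\to C_*(V)$ of the maps $\psi$
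approximate $\Theta$.

Finally, let $|g|=k$. In \eqref{f:Dd} with $e''=\sigma g$, only simplices
$e'$ of depth $k-1$ contribute, each with weight $1$. Thus
\[
[(D\pr_Z)h\sigma:\sigma g]=[\pr\kappa\sigma:\sigma g]=-[\psi\sigma:\sigma g].
\]
For large $j$ this vanishes unless $g=g_x$, and then it equals
$-[\psi_j\sigma:\sigma]$. As $\deg\sigma=\dim\sigma+1$, the simplices of
$\wi B_x$ contribute to \eqref{f:lhs} the amount
\[
\sum_{\sigma\subset B_x}(-1)^{\dim\sigma}[\psi_j\sigma:\sigma]\,\{g_x\}.
\]
By Lemma~\ref{l:hopf} this is $\ind(\Theta,x)\{g_x\}$ for large $j$. So
\eqref{f:lhs} equals \eqref{f:rhs}, and the Main Theorem is proved.
\hfill$\square$

\section{Further remarks}

\subsection{A check on the signs}
Let $f$ be the identity of $S^1$. Give $\RR$ the cell structure with
vertices $x_0t^i$, where $x_0=0$, and an edge $e$ with $\pr e=x_0-x_0t$.
Then $N=0$,
\[
\kappa x_0=e+et+\dots+et^{k-1},\qquad\psi x_0=x_0t^k .
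\]
We get $\gL(\tau(\phi))=-\sum_{k\geq1}t^k/k=\log(1-t)$, in agreement with
$\tau(\phi)=[1-t]$.

\subsection{The role of the hypotheses}
Hyperbolicity of the closed orbits was used only to know that the fixed
points of the return maps are isolated. Under this weaker assumption the
proof applies unchanged, with $\varepsilon(\gamma)$ an integer index.
Transversality was used to define the Novikov complex and through
Lemma~\ref{l:d}(3). That statement keeps the critical points out of the
trace, and with them the points where the return map is undefined. This is
why no cellularity condition is needed.

\end{document}
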